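\documentclass[reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\ang}[1]{\langle #1\rangle}
\DeclareMathOperator{\Stab}{Stab}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Inf}{Inf}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title{On the noise stability of bi-free pairs of faces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a bi-free analogue of Borell's noise stability theorem at every negative correlation: among all contractions in any number of semicircular variables, with matrix coefficients of any size, the sign of a single semicircular variable is extremal.
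Self-adjoint scalar near-extremizers are close to such signs, uniformly in the number of variables.
At positive correlations the sharp bound holds for all odd contractions, and, for correlations up to $1/12$, half-spaces are extremal among projections of any prescribed trace.
We deduce a Majority is Stablest theorem for bi-free pairs of symmetries.
\end{abstract}

\maketitle

\section{Introduction}

Voiculescu's bi-free probability \cite{V} describes the joint behaviour of operators acting on the left and on the right of a free product.
Its Gaussian objects are the bi-free central limit systems, in which a left semicircular family is correlated with a right one.
Charlesworth, Nelson, and Skoufranis \cite{CNS} proved that bi-freeness amounts to the vanishing of the mixed cumulants of Mastnak and Nica \cite{MN}.
This allows one to compute the joint moments of any given left and right polynomials.
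It leaves open which correlations between the two faces are attainable as these functions vary.

For classical Gaussian vectors the basic answer is Borell's theorem \cite{Bor}, which says that half-spaces are extremal.
It underlies the Majority is Stablest theorem \cite{MOO}, whose negative correlation form is the one used in the study of Max-Cut \cite{KKMO}.
A sphere-valued extension was conjectured in \cite{HNPTW}; see \cite{H26} for recent work.
For matrix-valued polynomials evaluated on Gaussian random matrices, Heilman obtained a moment majorization principle and pointed out that an accompanying Borell inequality was missing \cite[Section 6]{H16}.
In free probability, the closest results we know are hypercontractivity and ultracontractivity \cite{Bia,Boz}, the maximal correlation theorem of Dadoun and Youssef \cite{DY}, and Shlyakhtenko's one-variable Bobkov inequality for the $L^1$-norm of the difference quotient \cite{Sh}.
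These do not identify the extremal correlation of bounded functions.

In this paper we will prove a bi-free Borell inequality.
Suppose that the $i$-th left and $i$-th right semicircular variables have correlation $\rho$, and let $\Stab_\rho(a)$ be the correlation between the left and right copies of a non-commutative function $a$.
Our main result, Theorem \ref{main}, states that for $0<\rho<1$ and every $a$ with $\|a\|\leq 1$,
\[
\Stab_{-\rho}(a)\geq -\Lambda(\rho),\qquad\text{where}\qquad
\Lambda(\rho):=\frac{4}{\pi^2}\sum_{n\text{ odd}}\Big(\frac1n+\frac1{n+2}\Big)^2\rho^n .
\]
Equivalently, $\Stab_\rho(a)\leq\Lambda(\rho)$ for every odd contraction $a$.
Equality holds for the sign of one semicircular variable.
The number of variables is arbitrary, and $a$ may have matrix coefficients of any size.
The latter feature has no classical counterpart (Remark \ref{clifford}).

Theorem \ref{traces} treats projections of prescribed trace, without a symmetry assumption, and shows that half-spaces maximize $\Stab_\rho$ for $0<\rho\leq 1/12$.
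We expect this to hold for all $\rho<1$, but we have not proved it.

After the preliminaries of Section \ref{sec:prelim}, we compute the second variation along a maximizing sequence in Section \ref{sec:max}.
It shows that a certain linear operator has norm at most one.
In Section \ref{sec:lin} we show that the same operator fixes the commutator of a smoothed maximizer with the right annihilation operators.
Testing a second variation against derivatives of the maximizer is a known method of dimension reduction in Gaussian space \cite{HT,HNPTW}.
There it relies on translations; here we perturb by a new free variable.

The main step is in Section \ref{sec:borell}.
After twisting by the parity operator, the linearized operator becomes completely positive, and a Perron--Frobenius argument forces the maximizer to depend on one variable.
The twist is modelled on Lieb's spin reflection positivity \cite{L}, and the Perron--Frobenius theory of positive maps goes back to \cite{G,EH}.

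Finally, in Section \ref{sec:maj} we combine our inequalities with the theorem of \cite{CNS} and an invariance principle to prove that majority is stablest for bi-free pairs of symmetries.

\section{Preliminaries}\label{sec:prelim}

\subsection{Semicircular systems}

Let $\mathcal F$ be the full Fock space with orthonormal basis $(e_w)$ indexed by the words in the letters $0,1,2,\ldots$, and let $\Omega=e_\emptyset$.
We write $\bar w$ for the reversal of $w$, $P_n$ for the projection onto the words of length $n$, and $l_i$, $r_i$ for the left and right creation operators.
The operators $S_i=l_i+l_i^*$ generate a von Neumann algebra $\M$ on which the vacuum state $\tau$ is a faithful trace.
The Wick word $W_w\in\M$ is determined by $W_w\Omega=e_w$.
It satisfies $W_w^*=W_{\bar w}$ and
\begin{equation}\label{wick}
W_we_{w'}=\sum_{w=w_1\bar z,\ w'=zw_2}e_{w_1w_2};
\end{equation}
see \cite{BKS}.

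Put $\M_k=M_k\otimes\M$.
We write $\tau$ also for its normalized trace $\tr\otimes\tau$, and $E=\mathrm{id}\otimes\tau\colon\M_k\to M_k$.
Every $a\in L^2(\M_k)$ has an orthogonal expansion $\sum_w a_w\otimes W_w$, whose degree $n$ part we denote by $a^{(n)}$.
For $|\rho|\leq 1$ let $T_\rho a=\sum_n\rho^na^{(n)}$.
The map $T_{-1}$ is the automorphism $S_i\mapsto -S_i$, and $a$ is \emph{odd} if $T_{-1}a=-a$.
The odd part of a contraction is a contraction.

Bo\.zejko's inequality \cite{Boz} states that $\|b\|\leq(n+1)\|b\|_2$ for $b\in L^2(\M)$ homogeneous of degree $n$.
Since $\|ab\Omega\|\leq\|a\|_2\|b\|$, it gives
\begin{equation}\label{boz}
\|aP_n\|\leq(n+1)\|a\|_2\qquad(a\in\M).
\end{equation}
Applying both estimates to matrix entries, for $0<r<1$ we obtain a constant $C=C(k,r)$ with
\begin{equation}\label{ultra}
\|T_ra\|\leq C\|a\|_2\qquad\text{and}\qquad\Big\|a\sum_nr^nP_n\Big\|\leq C\|a\|_2\qquad(a\in\M_k).
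\end{equation}

For a real unit vector $c$, the operator $S(c)=\sum_ic_iS_i$ has the semicircle law $\sigma$ on $[-2,2]$.
The orthonormal Chebyshev polynomials $U_n$ of $\sigma$ satisfy $U_n(S(c))\Omega=c^{\otimes n}$.
Thus the trace-preserving conditional expectation $E_c$ onto $M_k\otimes W^*(S(c))$ acts in degree $n$ as the projection onto $M_k\otimes c^{\otimes n}$.
We refer to $\sgn(S(c)-t)$, and to the corresponding projection, as a \emph{half-space}.

\subsection{Bi-free central limit systems}

Fix $\rho\in(-1,1)$.
Consider the two-faced family $((S_i^\ell)_i,(S_i^r)_i)$ whose only non-zero bi-free cumulants are
\[
\kappa(S_i^\ell,S_i^\ell)=\kappa(S_i^r,S_i^r)=1,\qquad\kappa(S_i^\ell,S_i^r)=\kappa(S_i^r,S_i^\ell)=\rho .
\]
By \cite[Theorem 7.4]{V}, it is realized in a vacuum state $\varphi$ by $S_i^\ell=l(e_i)+l(e_i)^*$ and $S_i^r=r(f_i)+r(f_i)^*$.
Here $f_i=\rho e_i+\sqrt{1-\rho^2}\,e_i'$, and the vectors $e_i,e_i'$ are orthonormal.

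Let $a\mapsto a^\ell$ be the isomorphism with $S_i\mapsto S_i^\ell$, and let $a\mapsto a^r$ be the anti-isomorphism with $S_i\mapsto S_i^r$.
We extend them to $\M_k$ by tensoring with the left and right actions of $M_k$ on $L^2(M_k,\tr)$.
For $w=i_1\cdots i_n$ we have $W_w^\ell\Omega=e_w$ and $W_w^r\Omega=f_{i_1}\otimes\cdots\otimes f_{i_n}$.
Therefore
\begin{equation}\label{pairing}
\varphi(a^\ell b^r)=\tau(a\,T_\rho b).
\end{equation}

\begin{defi}
The \emph{noise stability} of $a\in\M_k$ at correlation $\rho$ is
\[
\Stab_\rho(a):=\varphi\big((a^*)^\ell a^r\big)=\sum_{n\geq0}\rho^n\|a^{(n)}\|_2^2 .
\]
\end{defi}

\begin{ex}
For odd $n$,
\[
\int\sgn(t)U_n(t)\,d\sigma(t)=\frac4\pi\int_0^{\pi/2}\sin((n+1)\theta)\sin\theta\,d\theta=\pm\frac2\pi\Big(\frac1n+\frac1{n+2}\Big).
\]
Hence $\Stab_\rho(\sgn S(c))=\Lambda(\rho)$.
\end{ex}

\subsection{Functions of one variable}

\begin{lem}\label{onevar}
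Let $0<\rho<1$ and $S=S(c)$.
\begin{enumerate}
\item[(i)] If $f\colon[-2,2]\to M_k$ is odd and $\|f\|_\infty\leq1$, then $\Stab_\rho(f(S))\leq\Lambda(\rho)$. For real-valued $f$, equality forces $f=\pm\sgn$ almost everywhere.
\item[(ii)] Among functions $f\colon[-2,2]\to[-1,1]$ of a given mean, $\Stab_\rho(f(S))$ is maximized by a half-space.
\end{enumerate}
\end{lem}

\begin{proof}
On $L^2(\sigma)$ the operator $T_\rho$ is compact, with the positive kernel
\[
K(s,t)=\sum_n\rho^nU_n(s)U_n(t)=\frac{1-\rho^2}{(1-\rho^2)^2-\rho(1+\rho^2)st+\rho^2(s^2+t^2)} .
\]
For odd $f$,
\[
\Stab_\rho(f(S))=2\int_0^2\!\!\int_0^2\big(K(s,t)-K(s,-t)\big)\tr(f(s)^*f(t))\,d\sigma(s)\,d\sigma(t).
\]
Since $K(s,t)>K(s,-t)$ for $s,t>0$, this proves (i).

In (ii) the functional is convex and weak$^*$ continuous.
It is therefore maximized at an extreme point, which is a function with values $\pm1$.
Now $\sigma$ is the law of $2y_1$ for $y$ uniform on the unit sphere of $\R^4$, and $U_n(2y_1)$ is a spherical harmonic of degree $n$.
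So $T_\rho$ is the Poisson integral, whose kernel is an increasing function of $y\cdot y'$.
The Baernstein--Taylor inequality \cite{BT} says that the integral of such a kernel over $A\times A$ does not decrease when $A$ is replaced by a cap of the same measure.
This proves (ii).
\end{proof}

\section{Maximizing Sequences}\label{sec:max}

\subsection{Two extremal problems}

Fix $0<\rho<1$.
We will treat two cases simultaneously.
\begin{enumerate}
\item[(O)] $k\geq1$, and $\mathcal C$ is the set of odd self-adjoint contractions in $\M_k$.
\item[(T)] $k=1$, and $\mathcal C$ is the set of self-adjoint contractions in $\M$ with a given trace $\mu\in(-1,1)$.
\end{enumerate}
Matrix coefficients produce many extremizers, and we separate them by a small perturbation.
Fix $\epsilon>0$ if $k\geq2$, and put $\epsilon=0$ if $k=1$.
Define $\mathcal E\colon M_k\to M_k$ by
\[
\mathcal E(a)=a+\epsilon\tr(a)1=\sum_jy_jay_j .
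\]
Here $y_0=1$, and the other $y_j$ are a suitably scaled orthonormal basis of self-adjoint matrices.
In all cases the $y_j$ span $M_k$.
Put
\[
G=\mathcal E\otimes T_{\sqrt\rho},\qquad Q(a)=\|Ga\|_2^2,\qquad Q^*=\sup_{\mathcal C}Q .
\]
Then $G$ is a positive operator on $L^2(\M_k)$ and
\begin{equation}\label{compare}
\Stab_\rho(a)\leq Q(a)\leq(1+\epsilon)^2\Stab_\rho(a).
\end{equation}

Let $v_m\in\mathcal C$ be any sequence with $Q(v_m)\to Q^*$.
After shifting the letters, we may assume that $v_m$ belongs to
\[
\N_k:=M_k\otimes W^*(S_1,S_2,\ldots),
\]
so that $S_0$ is available for perturbations.
We will usually suppress the index $m$.
The symbol $o(1)$ refers to $m\to\infty$, and constants do not depend on $m$.

Let $x=G^2v$.
By \eqref{ultra}, $x$ is bounded in norm uniformly in $m$.
We choose $\lambda\in\R$ and projections $p^\pm\in\N_k$ as follows.
In case (O), let $\lambda=0$ and $p^\pm=1_{\{\pm x>0\}}$.
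In case (T), using that $\N_1$ is diffuse, choose
\[
1_{\{x>\lambda\}}\leq p^+\leq1_{\{x\geq\lambda\}},\qquad p^-=1-p^+,\qquad\tau(p^+-p^-)=\mu .
\]
In both cases set
\[
u=p^+-p^-\in\mathcal C,\qquad p^0=1-p^+-p^-,\qquad d=|x-\lambda|=u(x-\lambda).
\]

\begin{lem}\label{first}
We have $Q(u-v)\to0$, $Q(u)\to Q^*$, and $\tau(p^0)\to0$.
\end{lem}

\begin{proof}
Since $\tau((u-v)x)=\tau(d)-\tau(v(x-\lambda))\geq0$,
\[
Q^*\geq Q(u)=Q(v)+2\tau((u-v)x)+Q(u-v)\geq Q(v)+Q(u-v).
\]
This proves the first two claims.
The third concerns only case (O).
There $h=\frac12p^0S_0p^0$ is odd and $u+h\in\mathcal C$.
Every word in the expansion of $h$ contains the letter $0$, so $Q(u+h)=Q(u)+Q(h)$, and thus $Q(h)\to0$.
The coefficient of $S_0$ in $h$ is $\frac12E(p^0)^2$.
Hence $Q(h)\geq\frac\rho4\tr(E(p^0)^4)\geq\frac\rho4\tau(p^0)^4$.
\end{proof}

\subsection{The second variation}

\begin{lem}\label{second}
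Fix $C>0$.
Consider self-adjoint $h\in\M_k$ with $\|h\|\leq C$ and $h=p^+hp^-+p^-hp^+$, assumed odd in case (O).
Uniformly over such $h$,
\[
Q(h)\leq\tau(dh^2)+o(1).
\]
\end{lem}

\begin{proof}
Since $h$ anticommutes with $u$, the operator
\[
u_t=(u+th)(1+t^2h^2)^{-1/2}=u+th-\tfrac12t^2uh^2+O(t^3)
\]
is a self-adjoint contraction.
It is odd in case (O).
It has the same trace as $u$, because $\tau(uh^{2j})=\tau(h^{2j-1})=0$ for $j\geq1$.
Thus $u_t\in\mathcal C$, and
\[
Q^*\geq\tfrac12\big(Q(u_t)+Q(u_{-t})\big)=Q(u)+t^2\big(Q(h)-\tau((G^2u)uh^2)\big)+O(t^3),
\]
with an error uniform in $m$ and $h$.
By Lemma \ref{first}, $\|G^2u-x\|_2\to0$ and $Q(u)\to Q^*$.
Moreover $\tau(xuh^2)=\tau(dh^2)$.
Divide by $t^2$, let $m\to\infty$, and then let $t\to0$.
\end{proof}

For $s\geq0$ and $L>0$, define $p_s^\pm=p^\pm e^{-sd}$ and the following operators on $L^2(\M_k)$:
\[
J_L(b)=2\int_0^L(p_s^+bp_s^-+p_s^-bp_s^+)\,ds,\qquad B_L=GJ_LG .
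\]
They commute with $b\mapsto b^*$.
In case (O) they preserve oddness, since $T_{-1}p_s^+=p_s^-$.

\begin{prop}\label{stable}
For each fixed $L$ we have $0\leq B_L\leq1+o(1)$, on the odd part of $L^2(\M_k)$ in case (O), and on all of $L^2(\M)$ in case (T).
\end{prop}

\begin{proof}
Let $D(b)=db+bd$, $\Pi(b)=p^+bp^-+p^-bp^+$, and $\psi(t)=\int_0^Le^{-st}\,ds$.
Then $D$ is positive, $\Pi$ is a projection commuting with $D$, and $J_L=2\psi(D)\Pi\geq0$.

It suffices to bound $B_L$ on self-adjoint unit vectors $b$, odd in case (O).
By \eqref{ultra}, Lemma \ref{second} applies to $h=J_LGb$ with a constant $C$ independent of $b$ and $m$.
Since $t\psi(t)^2\leq\psi(t)$ for $t\geq0$,
\[
\tau(dh^2)=\tfrac12\ang{Dh,h}=2\ang{D\psi(D)^2\Pi Gb,Gb}\leq\ang{B_Lb,b}.
\]
Therefore $\|B_Lb\|_2^2=Q(h)\leq\|B_Lb\|_2+o(1)$, uniformly in $b$.
\end{proof}

\begin{cor}\label{density}
For each fixed $L$,
\[
4\rho L\,\tau(p_L^+)\tau(p_L^-)\leq4\rho\int_0^L\tau(p_s^+)\tau(p_s^-)\,ds\leq1+o(1).
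\]
\end{cor}

\begin{proof}
The first inequality holds because the integrand decreases.
For $a,a'\in\N_k$ we have $\tau(S_0aS_0a')=\tr(E(a)E(a'))$, so
\[
\ang{B_LS_0,S_0}=4\rho(1+\epsilon)^2\int_0^L\tr\big(E(p_s^+)E(p_s^-)\big)\,ds .
\]
In case (T) the integrand equals $\tau(p_s^+)\tau(p_s^-)$.
In case (O) it is at least this, because $E(p_s^+)=E(p_s^-)$.
\end{proof}

\section{The Linearized Equation}\label{sec:lin}

\subsection{Commutators with right annihilation operators}

Let $\ell^2=\ell^2(\{1,2,\ldots\})$.
The algebra $\N_k$ acts on $\cH=\C^k\otimes\mathcal F(\ell^2)$.
Operators on $\cH$ will also act on $\cH'=\cH\otimes\ell^2$ through the first factor.
Put
\[
R=\sum_n\rho^{n/2}P_n,\qquad\Theta=\sum_n(-1)^nP_n,\qquad A_s^\pm=Rp_s^\pm R\geq0 .
\]
Define $V\colon\cH\to\cH'$ by $V\xi=\sum_ir_i^*\xi\otimes e_i$.
This operator vanishes in degree zero, and in degree $n\geq1$ it is the identification $P_n\cH=P_{n-1}\cH\otimes\ell^2$.
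For $a\in\N_k$ let
\[
\partial a=Va-aV\colon\cH\to\cH' .
\]
In \eqref{wick}, the terms with $w_2\neq\emptyset$ cancel in the commutator with $r_i^*$.
Hence the $M_k$-valued matrix entry of $\partial a$ from $e_z$ to $e_w\otimes e_i$ is
\begin{equation}\label{hankel}
(\partial a)_{(w,i),z}=a_{wi\bar z}.
\end{equation}
This Hankel form of the free difference quotient is known; see \cite{Mi}.
In particular, the Hilbert--Schmidt norm is given by $\|\partial a\|_\HS^2=k\sum_nn\|a^{(n)}\|_2^2$.

Let $\gamma$ be an operator whose domain and target are each either $\cH$ or $\cH'$.
Define
\[
\hat G(\gamma)=\sqrt\rho\sum_jy_jR\gamma Ry_j,\qquad
\hat J_L(\gamma)=2\int_0^L(p_s^+\gamma p_s^-+p_s^-\gamma p_s^+)\,ds,
\]
and $\hat B_L=\hat G\hat J_L\hat G$.
Explicitly,
\begin{equation}\label{Bhat}
\hat B_L(\gamma)=2\rho\sum_{j,l,\pm}\int_0^Ly_jA_s^\pm y_l\;\gamma\;y_lA_s^\mp y_j\,ds .
\end{equation}
By \eqref{hankel}, $\partial(Ga)=\hat G(\partial a)$.
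We call $\gamma$ \emph{admissible} if it is Hilbert--Schmidt and, in case (O), commutes with $\Theta$.

\begin{lem}\label{stablehat}
For fixed $L$ we have $0\leq\hat B_L\leq1+o(1)$ on each Hilbert space of admissible operators.
\end{lem}

\begin{proof}
By decomposing into blocks, it suffices to consider operators on $\cH$.
Associate to $\gamma=(\gamma_{w,z})$ the vector
\[
b=\sum_{w,z}\gamma_{w,z}\otimes W_{w0\bar z}\in L^2(\M_k).
\]
This map is a constant multiple of an isometry.
It sends $aP_0a'$ to $aS_0a'$ for $a,a'\in\N_k$, so it is an $\N_k$-bimodule map.
It also intertwines $\hat G$ with $G$, and hence $\hat B_L$ with $B_L$.
Finally, $b$ is odd exactly when $\gamma$ commutes with $\Theta$.
Now apply Proposition \ref{stable}.
\end{proof}

\begin{lem}\label{jacobi}
The operator $\beta=\partial(Gv)$ is admissible, and its Hilbert--Schmidt norm is bounded in $m$.
There is a constant $C$ such that, in operator norm,
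\[
\limsup_{m\to\infty}\|\beta-\hat B_L\beta\|\leq CL^{-1/2}\qquad(L>0).
\]
\end{lem}

\begin{proof}
The first assertion follows from \eqref{hankel}.
For the second, note that $p^\pm(\partial u)p^\pm=0$, while
\[
p^\pm(\partial u)p^\mp=\mp2p^\pm Vp^\mp,\qquad p^\pm(\partial x)p^\mp=\mp\big(d\,p^\pm Vp^\mp+p^\pm Vp^\mp d\big).
\]
It follows that
\[
\frac{d}{ds}\,p_s^\pm(\partial u)p_s^\mp=-2p_s^\pm(\partial x)p_s^\mp .
\]
Integrating over $[0,L]$ gives
\[
\partial u=\hat J_L(\partial x)+\sum_\pm p_L^\pm(\partial u)p_L^\mp+p^0(\partial u)+(1-p^0)(\partial u)p^0 .
\]
Apply $\hat G$, and use $\partial x=\hat G\beta$, $\|\partial u\|\leq2$, and \eqref{ultra}.
We obtain
\[
\|\partial(Gu)-\hat B_L\beta\|\leq C\big(\tau(p_L^+)\tau(p_L^-)\big)^{1/2}+C\tau(p^0)^{1/2}.
\]
Corollary \ref{density} and Lemma \ref{first} control the right side.
Each homogeneous part of $u-v$ tends to zero in $L^2$ by Lemma \ref{first}, and $\|u-v\|_2\leq2$.
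Since $n\rho^n\to0$, we conclude that $\|\partial(Gu)-\beta\|_\HS\to0$.
\end{proof}

\subsection{Passing to the limit}

With infinitely many variables, $T_\rho$ is not compact, so we use an ultrapower.
Fix a free ultrafilter $\omega$ and let
\[
\bH=\bigoplus_{n\geq0}(P_n\cH)^\omega,\qquad\bH'=\bigoplus_{n\geq0}(P_n\cH')^\omega .
\]
These are the closures of the range of $R$ in the Hilbert space ultrapowers of $\cH$ and $\cH'$.

The bounded sequences $R$, $\Theta$, $y_j$, $A_s^\pm$, and $x$ define self-adjoint operators on both spaces.
For $x$, this holds because $x^{(n)}$ changes degrees by at most $n$, and $\sum_nx^{(n)}$ converges in norm uniformly in $m$.
Likewise $V$ and $\beta$ define operators $\bH\to\bH'$.
We keep the same symbols for all of these.
The operator $R$ is injective with dense range, and
\[
P_0\bH=\C^k\otimes\Omega,\qquad P_0\bH'=\C^k\otimes\Omega\otimes(\ell^2)^\omega .
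\]
For $c\in(\ell^2)^\omega$, the map $\xi\mapsto\xi\otimes c$ from $\bH$ to $\bH'$ intertwines $R$, $x$, $A_s^\pm$, and $M_k$.
The operator $V$ commutes with $M_k$ and satisfies
\begin{equation}\label{Vrel}
VP_0=0,\qquad VR=\sqrt\rho\,RV,\qquad Vx-xV=\hat G\beta .
\end{equation}
The maps $s\mapsto A_s^\pm$ have first and second derivatives bounded uniformly in $m$.
Thus differentiation in $s$, and integration over $[0,L]$, commute with the ultralimit.
We define $\hat B_L$ on the new spaces by \eqref{Bhat}, and admissibility as before.

\begin{prop}\label{limit}
On admissible operators between the spaces $\bH$ and $\bH'$, in any combination, $\hat B_L$ increases strongly as $L\to\infty$ to an operator $\hat B$ with $0\leq\hat B\leq1$.
The operator $\beta\colon\bH\to\bH'$ is admissible, and $\hat B\beta=\beta$.
\end{prop}

\begin{proof}
Since $A_s^\pm\geq0$, formula \eqref{Bhat} shows that $\hat B_L$ is positive and increasing in $L$.
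Consider a finite sum $\gamma$ of rank one operators between homogeneous vectors, whose degrees have equal parity in case (O).
Such sums are dense among admissible operators.
Lifting the vectors gives admissible operators $\gamma_m$ with
\[
\|\gamma\|_\HS=\lim_\omega\|\gamma_m\|_\HS,\qquad\ang{\hat B_L\gamma,\gamma}=\lim_\omega\ang{\hat B_L\gamma_m,\gamma_m}.
\]
So $\hat B_L\leq1$ by Lemma \ref{stablehat}, and the strong limit exists.

Testing on finite orthonormal families shows that $\beta$ is Hilbert--Schmidt, hence admissible.
By Lemma \ref{jacobi}, $\hat B_L\beta\to\beta$ in operator norm.
Therefore $\hat B\beta=\beta$.
\end{proof}

\begin{lem}\label{generate}
In case (O), the following hold on $\bH$ and $\bH'$:
\[
\Theta A_s^+\Theta=A_s^-,\qquad A_0^++A_0^-=R^2,\qquad\frac{d}{ds}\Big|_{s=0}(A_s^--A_s^+)=RxR .
\]
Moreover, $A_s^\pm$ belongs to the $C^*$-algebra generated by $R$ and $x$.
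\end{lem}

\begin{proof}
The first and third identities hold for each $m$.
The second follows from $\tau(p^0)\to0$ and \eqref{ultra}.
For the last claim, $A_s^\pm-A_L^\pm=Rf(x)R$ with the continuous function $f(t)=1_{\{\pm t>0\}}(e^{-s|t|}-e^{-L|t|})$.
Since $\tau(p_L^+)=\tau(p_L^-)$, Corollary \ref{density} and \eqref{ultra} give $\|A_L^\pm\|\to0$ as $L\to\infty$.
\end{proof}

\section{A Bi-Free Borell Inequality}\label{sec:borell}

\subsection{Reflection positivity}

In this subsection we work in case (O).
The two sides of $\gamma$ in \eqref{Bhat} carry opposite signs, and the parity operator exchanges these signs.
Indeed, by Lemma \ref{generate},
\[
\Phi(\gamma):=\hat B(\gamma\Theta)\Theta=2\rho\sum_{j,l,\pm}\int_0^\infty Y\gamma Y^*\,ds,\qquad\text{where }Y=y_jA_s^\pm y_l .
\]
This map has completely positive form, and it still satisfies $0\leq\Phi\leq1$ on each Hilbert space of admissible operators.
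Note that the family of operators $Y$ is closed under adjoints.

\begin{lem}\label{PF}
Let $\eta\colon\bH\to\bH'$ be admissible with $\Phi(\eta)=\eta$, and let $\eta=F|\eta|$ be its polar decomposition.
Then $F$ intertwines the actions of $R$, $x$, and $M_k$.
\end{lem}

\begin{proof}
Both $|\eta|$ and $|\eta^*|=F|\eta|F^*$ are admissible.
For each $Y$ put
\[
Z=|\eta|^{1/2}Y|\eta|^{1/2},\qquad Z'=|\eta|^{1/2}F^*YF|\eta|^{1/2}.
\]
In the Hilbert--Schmidt inner product,
\[
\|Z\|^2=\ang{Y|\eta|Y^*,|\eta|},\qquad\|Z'\|^2=\ang{Y|\eta^*|Y^*,|\eta^*|},\qquad\ang{Z',Z}=\ang{Y\eta Y^*,\eta}.
\]
Summing and integrating, we find
\[
2\rho\sum_{j,l,\pm}\int_0^\infty\|Z-Z'\|_\HS^2\,ds=\ang{\Phi|\eta|,|\eta|}+\ang{\Phi|\eta^*|,|\eta^*|}-2\|\eta\|_\HS^2\leq0 .
\]
By continuity in $s$, we get $Z=Z'$ for every $Y$.
That is, $eYe=F^*YF$, where $e=F^*F$ is the support of $|\eta|$.

Equality above also forces $\Phi|\eta|=|\eta|$ and $\Phi|\eta^*|=|\eta^*|$.
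Compressing the first of these by $1-e$ gives $(1-e)Y|\eta|Y^*(1-e)=0$, so $(1-e)Ye=0$ for every $Y$.
Thus $e$ commutes with every $Y$.
The same argument applies to $FF^*$.
Consequently
\[
FY=FeYe=FF^*YF=YF .
\]
By Lemma \ref{generate}, $F$ intertwines $R^2$, $y_jR^2$, and $RxR$.
It therefore intertwines $R$.
Since $R$ is injective with dense range, it also intertwines each $y_j$ and $x$.
\end{proof}

\subsection{Reduction to one variable}

\begin{prop}\label{reduce}
In case (O), and in case (T) with $\rho\leq1/12$, there are real unit vectors $c_m$ such that
\[
\lim_\omega Q(v_m-E_{c_m}v_m)=0 .
\]
\end{prop}

\begin{proof}
It suffices to find a real unit vector $c=(c_m)\in(\ell^2)^\omega$ such that
\begin{equation}\label{goal}
x^{(n)}\in M_k\otimes c^{\otimes n}\qquad\text{for every }n,
\end{equation}
where $x^{(n)}$ is viewed in the ultrapower of $M_k\otimes(\ell^2)^{\otimes n}$.
Indeed, $G$ commutes with $E_{c_m}$ and is invertible in each degree.
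So \eqref{goal} implies that each homogeneous part of $v_m-E_{c_m}v_m$ tends to zero along $\omega$, while high degrees contribute uniformly little to $Q$.

\emph{Case (O).}
Let $\mathcal K\subseteq\bH$ be the smallest closed subspace which contains $\C^k\otimes\Omega$ and is invariant under $R$, $x$, and $M_k$.
Its projection $P_{\mathcal K}$ commutes with every $P_n$ and with $\Theta$.
By Lemma \ref{generate}, it also commutes with $A_s^\pm$.
Proposition \ref{limit} now shows that
\[
\eta=\beta\Theta P_{\mathcal K}
\]
is admissible and fixed by $\Phi$.
Let $F$ be its polar part, and apply Lemma \ref{PF}.

Since $F$ intertwines $R$, it maps $P_0\bH$ into $P_0\bH'$.
Since it also intertwines $M_k$, there is $c\in(\ell^2)^\omega$ with $F\xi=\xi\otimes c$ for $\xi\in\C^k\otimes\Omega$.
Both sides of this identity intertwine $R$, $x$, and $M_k$, so it holds for all $\xi\in\mathcal K$.
The range of $|\eta|$ lies in $\mathcal K$.
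Therefore
\[
\beta\mathcal K=\eta\mathcal K\subseteq\mathcal K\otimes c,\qquad\text{and hence}\qquad(\hat G\beta)\mathcal K\subseteq\mathcal K\otimes c .
\]

By \eqref{Vrel}, the closed subspace $\{\xi\in\mathcal K: V\xi\in\mathcal K\otimes c\}$ contains $\C^k\otimes\Omega$ and is invariant under $R$, $x$, and $M_k$.
It is thus all of $\mathcal K$.
This says that $P_n\mathcal K\subseteq P_{n-1}\mathcal K\otimes c$ for $n\geq1$, and by induction $P_n\mathcal K\subseteq\C^k\otimes c^{\otimes n}$.
Applying this to $x(\C^k\otimes\Omega)\subseteq\mathcal K$, we get $x^{(n)}=a_n\otimes c^{\otimes n}$ with $a_n\in M_k$.

Since $x$ is odd and $Q^*>0$, some $x^{(n)}$ with $n\geq1$ is non-zero.
Self-adjointness gives $a_n\otimes c^{\otimes n}=a_n^*\otimes\bar c^{\otimes n}$, so $c\neq0$ and $\bar c\in\C c$.
After multiplication by a scalar, $c$ is a real unit vector.
This proves \eqref{goal}.

\emph{Case (T).}
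Here $k=1$ and $\epsilon=0$.
Put
\[
\nu=\sum_{n\geq0}(n+1)^2\rho^n=\frac{1+\rho}{(1-\rho)^3}.
\]
For $\rho\leq1/12$ we have $\nu\leq1872/1331<\sqrt2$.
Let $\alpha_s^\pm=\lim_\omega\tau(p_s^\pm)$.
By \eqref{boz} and Corollary \ref{density},
\[
\|(A_s^\pm)^{1/2}P_n\|^2\leq(n+1)^2\rho^n\alpha_s^\pm,\qquad4\rho\int_0^\infty\alpha_s^+\alpha_s^-\,ds\leq1 .
\]
Suppose $\gamma\colon\bH\to\bH'$ is Hilbert--Schmidt with $P_0\gamma P_0=0$.
Writing $\gamma=\sum_{(n,n')\neq(0,0)}P_n\gamma P_{n'}$ and using the Cauchy--Schwarz inequality,
\[
\ang{A_s^\pm\gamma A_s^\mp,\gamma}=\|(A_s^\pm)^{1/2}\gamma(A_s^\mp)^{1/2}\|_\HS^2\leq\alpha_s^+\alpha_s^-(\nu^2-1)\|\gamma\|_\HS^2 .
\]
Hence $\ang{\hat B\gamma,\gamma}\leq(\nu^2-1)\|\gamma\|_\HS^2$.
As $\nu^2-1<1$, such a $\gamma$ can be fixed by $\hat B$ only if it is zero.

Choose real unit vectors $c_m$ with $v_m^{(1)}\in\R S(c_m)$, and let $c=(c_m)$.
Let $q$ be the projection of $\bH'$ onto the orthogonal complement of $\bH\otimes c$.
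It commutes with $P_0$ and $A_s^\pm$.
So $q\beta$ is fixed by $\hat B$, and $P_0q\beta P_0=0$ by the choice of $c$.
Thus $q\beta=0$; that is, $\beta\bH\subseteq\bH\otimes c$.

Suppose $v^{(n)}\Omega=\xi\otimes c^{\otimes j}$ for some $0\leq j<n$, as is trivially true for $j=0$.
By \eqref{hankel},
\[
P_{n-j-1}\beta(c^{\otimes j})=\rho^{n/2}V\xi .
\]
Hence $\xi=\xi'\otimes c$ for some $\xi'$.
Induction on $j$ gives $v^{(n)}\Omega\in\C c^{\otimes n}$, which is \eqref{goal}.
\end{proof}

\subsection{Half-spaces are extremal}

\begin{thm}\label{main}
Let $0<\rho<1$ and $k\geq1$.
\begin{enumerate}
\item[(i)] Every contraction $a\in\M_k$ satisfies $\Stab_{-\rho}(a)\geq-\Lambda(\rho)$.
\item[(ii)] If $a,b\in\M_k$ are contractions and at least one is odd, then $|\varphi(a^\ell b^r)|\leq\Lambda(\rho)$ in the bi-free central limit system of correlation $\rho$.
\item[(iii)] For every $\delta>0$ there is $\delta'=\delta'(\rho,\delta)>0$ with the following property. If $a\in\M$ is a self-adjoint contraction with $\Stab_{-\rho}(a)\leq-\Lambda(\rho)+\delta'$, then $\|a-\sgn S(c)\|_2\leq\delta$ for some real unit vector $c$.
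\end{enumerate}
Equality holds in (i) and (ii) for $a=b=\sgn S(c)$.
\end{thm}

\begin{proof}
In case (O), each $E_{c_m}v_m$ is an odd contraction in $M_k\otimes W^*(S(c_m))$.
By Proposition \ref{reduce}, \eqref{compare}, and Lemma \ref{onevar},
\[
Q^*=\lim_\omega Q(E_{c_m}v_m)\leq(1+\epsilon)^2\Lambda(\rho).
\]
Using \eqref{compare} again and letting $\epsilon\to0$, we get $\Stab_\rho(a)\leq\Lambda(\rho)$ for every odd self-adjoint contraction $a$.
Self-adjointness is removed by passing to $\left(\begin{smallmatrix}0&a\\a^*&0\end{smallmatrix}\right)\in\M_{2k}$, which has the same norm and stability as $a$.

Let $a_o$ denote the odd part of $a$.
Then $\Stab_{-\rho}(a)\geq-\Stab_\rho(a_o)$, which gives (i).
In (ii), \eqref{pairing} and the Cauchy--Schwarz inequality give
\[
|\varphi(a^\ell b^r)|=|\tau(a_oT_\rho b_o)|\leq\Stab_\rho(a_o)^{1/2}\Stab_\rho(b_o)^{1/2}\leq\Lambda(\rho).
\]

Suppose (iii) fails.
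Then there are self-adjoint contractions $a_m\in\M$, each at distance more than $\delta$ from every $\sgn S(c)$, with $\Stab_{-\rho}(a_m)\to-\Lambda(\rho)$.
Their odd parts $v_m$ form a maximizing sequence in case (O) with $k=1$ and $\epsilon=0$.
Take $c_m$ from Proposition \ref{reduce}, and write $E_{c_m}v_m=f_m(S(c_m))$.
Let $f$ be the weak limit of $f_m$ in $L^2(\sigma)$ along $\omega$.
Since $T_\rho$ is compact on $L^2(\sigma)$, the function $f$ has stability $\Lambda(\rho)$, so $f=\pm\sgn$ by Lemma \ref{onevar}.
Hence
\[
\lim_\omega\tau\big(a_m\sgn S(\pm c_m)\big)=\lim_\omega\int f_mf\,d\sigma=1 .
\]
As $\|a_m\|_2\leq1$, this gives $\lim_\omega\|a_m-\sgn S(\pm c_m)\|_2=0$, a contradiction.
\end{proof}

\begin{thm}\label{traces}
Let $0<\rho\leq1/12$.
If $a\in\M$ is a self-adjoint contraction and $h=\sgn(S(c)-t)$ has the same trace, then $\Stab_\rho(a)\leq\Stab_\rho(h)$.
Consequently, if $p,q\in\M$ are projections with the same trace as $p_*=1_{\{S(c)>t\}}$, then
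\[
\varphi(p^\ell q^r)\leq\varphi(p_*^\ell p_*^r).
\]
\end{thm}

\begin{proof}
The traces $\pm1$ are trivial.
Otherwise we are in case (T).
Since $E_{c_m}$ preserves $\mathcal C$, Proposition \ref{reduce} and Lemma \ref{onevar}(ii) give
\[
Q^*=\lim_\omega\Stab_\rho(E_{c_m}v_m)\leq\Stab_\rho(h).
\]
Applying this to $2p-1$ and $2q-1$ shows that $\Stab_\rho(p)$ and $\Stab_\rho(q)$ are at most $\Stab_\rho(p_*)$.
The Cauchy--Schwarz inequality finishes the proof.
\end{proof}

\begin{rem}\label{clifford}
For classical Gaussian variables, no bound better than the trivial one is uniform in $k$.
If $\gamma_1,\ldots,\gamma_N$ are anticommuting self-adjoint unitary matrices, then $g\mapsto\sum_i\gamma_ig_i/|g|$ is an odd unitary-valued function on $\R^N$, and its stability tends to $\rho$ as $N\to\infty$.
Clifford generators are used in a similar way in \cite{BRS}.
In contrast, $\Lambda(\rho)<\rho$ for $0<\rho<1$, and $\Lambda'(0)=(8/3\pi)^2$.
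\end{rem}

\begin{rem}
As $t\downarrow0$, the series for $\Lambda$ gives $1-\Lambda(e^{-t})\sim\frac8{\pi^2}t\log\frac1t$.
By Theorem \ref{main}, this is the least possible noise sensitivity $1-\Stab_{e^{-t}}(a)$ of an odd unitary $a$.
For scalar functions of classical Gaussian variables with values $\pm1$, the corresponding order is $\sqrt t$.
\end{rem}

\section{Majority is Stablest for Pairs of Faces}\label{sec:maj}

\subsection{Bi-free pairs of symmetries}

Let $\Gamma$ be the free product of $N$ copies of $\mathbb Z_2$, with generators $g_1,\ldots,g_N$.
Its elements $g_w$ are indexed by the \emph{reduced} words, those in which adjacent letters differ.
Let $(g_i^\ell,g_i^r)$, $1\leq i\leq N$, be bi-free pairs of commuting centred self-adjoint unitaries with $\varphi(g_i^\ell g_i^r)=\rho$.
Extend $g_i\mapsto g_i^\ell$ multiplicatively and $g_i\mapsto g_i^r$ anti-multiplicatively.
For reduced words $w$ and $z$,
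\begin{equation}\label{cube}
\varphi\big((g_w^*)^\ell g_z^r\big)=\delta_{w,z}\rho^{|w|}.
\end{equation}
Indeed, mixed bi-free cumulants vanish by \cite{CNS}.
So this moment is a sum over the non-crossing partitions of the word $\bar wz$ whose blocks have constant letter and are not singletons.
Such a partition has an interval block, which must be the pair at the junction of $\bar w$ and $z$.
That pair has cumulant $\rho$, and removing it proves \eqref{cube} by induction.

\begin{defi}
For $f=\sum_wf_w\otimes g_w\in M_k\otimes L(\Gamma)$, the noise stability and the \emph{influence} of the $i$-th variable are
\[
\Stab_\rho(f)=\sum_w\rho^{|w|}\tr(f_w^*f_w),\qquad\Inf_i(f)=\sum_{w\ni i}\tr(f_w^*f_w).
\]
We call $f$ odd if only words of odd length occur in it.
\end{defi}

By \eqref{cube}, $\Stab_\rho(f)$ is again the correlation of the left and right copies of $f$.

\begin{ex}\label{majority}
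The function $g_1$ has stability $\rho$ and an influence equal to one.
The \emph{majority} is $\sgn(s_N)$, where $s_N=N^{-1/2}\sum_ig_i$.
As $N\to\infty$, its influences tend to zero and its stability tends to $\Lambda(\rho)$.
To see this, let $P$ be a polynomial.
The free central limit theorem gives $\|\sgn(s_N)-P(s_N)\|_2\to\|\sgn-P\|_{L^2(\sigma)}$, which can be made arbitrarily small.
The influences of $P(s_N)$ are $O(1/N)$ by symmetry.
Its stability tends to that of $P(S(c))$ by the bi-free central limit theorem of \cite{V}.
\end{ex}

\subsection{An invariance principle}

Deya and Nourdin \cite{DN} proved an invariance principle for homogeneous sums of free variables by Lindeberg's method.
The version we need has a direct proof on the Fock space.
Let $\chi(t)=\max(-1,\min(1,t))$.

\begin{lem}\label{invariance}
Fix $k\geq1$ and $0<r<1$.
For a self-adjoint contraction $f\in M_k\otimes L(\Gamma)$, put
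\[
\tilde f=\sum_wr^{|w|}f_w\otimes W_w\in\M_k .
\]
Then $\|\tilde f-\chi(\tilde f)\|_2\to0$ as $\delta:=\max_i\Inf_i(f)\to0$, uniformly in $N$ and $f$.
\end{lem}

\begin{proof}
Let $\Pi$ be the projection onto the span of the reduced words, which we identify with $\C^k\otimes\ell^2(\Gamma)$.
If $w$ and $w'$ are reduced, the only reduced word on the right of \eqref{wick} is the one with maximal cancellation.
Thus $\Pi\tilde f\Pi=\sum_wr^{|w|}f_w\otimes g_w$.
This is a contraction, since $g_w\mapsto r^{|w|}$ is positive definite on a group whose Cayley graph is a tree (cf.\ \cite{Ha}).

The remaining terms of \eqref{wick} give $(1-\Pi)\tilde f\Pi=\sum_{j,l\geq0}r^{j+l+1}D_{j,l}$.
Here $D_{j,l}$ vanishes on words of length at most $l$, and for a reduced word $ziw_2$ with $|z|=l$,
\[
D_{j,l}(\xi\otimes e_{ziw_2})=\sum_{|w_1|=j}f_{w_1i\bar z}\,\xi\otimes e_{w_1iiw_2}.
\]
For fixed $j$ and $l$, this is an orthogonal direct sum of blocks indexed by $(i,w_2)$.
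Each block has Hilbert--Schmidt norm at most $(k\Inf_i(f))^{1/2}$.
Hence
\[
\|(1-\Pi)\tilde f\Pi\|\leq\frac{r\sqrt{k\delta}}{(1-r)^2}.
\]

So $\tilde f$ is close in norm to $f'=\Pi\tilde f\Pi+(1-\Pi)\tilde f(1-\Pi)$.
The operator $f'-\chi(f')$ vanishes on the range of $\Pi$, which contains $\C^k\otimes\Omega$.
By \eqref{ultra}, $\tilde f$ and $f'$ are bounded by a constant depending only on $k$ and $r$.
The claim follows because continuous functional calculus is uniformly continuous on bounded sets.
\end{proof}

\begin{thm}\label{MIS}
Let $k\geq1$, $0<\rho<1$, and $\varepsilon>0$.
There is $\delta>0$ such that the following hold for every $N$ and every contraction $f\in M_k\otimes L(\Gamma)$ whose influences are at most $\delta$.
\begin{enumerate}
\item[(i)] $\Stab_{-\rho}(f)\geq-\Lambda(\rho)-\varepsilon$.
\item[(ii)] If $f$ is odd, then $\Stab_\rho(f)\leq\Lambda(\rho)+\varepsilon$.
\item[(iii)] If $k=1$, $f=f^*$, $f_\emptyset=0$, and $\rho\leq1/12$, then $\Stab_\rho(f)\leq\Lambda(\rho)+\varepsilon$.
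\end{enumerate}
In each case the constant $\Lambda(\rho)$ is optimal.
\end{thm}

\begin{proof}
As in Theorem \ref{main}, (i) follows from (ii), and in (ii) we may assume that $f$ is self-adjoint.
Choose $r<1$ with $\sup_n\rho^n(1-r^{2n})\leq\varepsilon/3$.
Then $\Stab_\rho(f)\leq\Stab_\rho(\tilde f)+\varepsilon/3$.
By Lemma \ref{invariance}, for small $\delta$ the self-adjoint contraction $a=\chi(\tilde f)$ satisfies $\Stab_\rho(\tilde f)\leq\Stab_\rho(a)+\varepsilon/3$.

In (ii), $a$ is odd and Theorem \ref{main} applies.
In (iii), $\tau(a)\to0$ as $\delta\to0$.
The stability of a half-space is continuous in its trace, so Theorem \ref{traces} gives $\Stab_\rho(a)\leq\Lambda(\rho)+\varepsilon/3$ for small $\delta$.
Optimality follows from Example \ref{majority}.
\end{proof}

\end{document}
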